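\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\R}{\mathbb R}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\bQ}{\mathbf Q}

\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem*{defn}{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Oscillatory integral operators with cubic phases]
{Oscillatory integral operators with homogeneous cubic phases in $2+2$ dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Greenleaf, Pramanik and Tang that
oscillatory integral operators with generic homogeneous cubic phases in
$(2+2)$--dimensions have $L^2$ norm $O(\lambda^{-2/3})$. Only the first of
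their four hypotheses is needed. Once the amplitude is removed, the $TT^*$
kernel is a Gaussian integral, and along each line it is conjugate to
convolution with a cubic exponential. This settles the generic case, and a
rank one estimate covers the directions that may remain.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a real polynomial on $\R^{n_X}\times\R^{n_Z}$, let
$a\in C_0^\infty(\R^{n_X}\times\R^{n_Z})$, and form the operator
\begin{equation}\label{def}
T_\lambda f(x)=\int_{\R^{n_Z}}e^{i\lambda S(x,z)}a(x,z)f(z)\,dz,
\qquad \lambda>0.
\end{equation}
We are interested in how fast its $L^2$ operator norm $\|T_\lambda\|$ tends
to zero as $\lambda\to\infty$. When the mixed Hessian $S''_{xz}$ has full
rank, the answer is due to H\"ormander \cite{hor}. For homogeneous phases of
degree at least three the Hessian vanishes at the origin, and the model
result, in $(1+1)$--dimensions, is the following one from \cite{ps94}.

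\begin{theorema}[Phong and Stein]
If $S(x,z)=\sum_{j=1}^{m-1}c_jx^jz^{m-j}$ has a nonzero coefficient with
$j\le m/2$ and one with $j\ge m/2$, then $\|T_\lambda\|\le C\lambda^{-1/m}$.
\end{theorema}

Tang \cite{tang} obtained an analogue in $(2+1)$--dimensions, where there
has been much recent progress; see \cite{langtang,xu}. Generic homogeneous
phases in higher dimensions were studied by Greenleaf, Pramanik and Tang
\cite{gpt}. For high degrees they showed that it is enough to use one
nonvanishing entry of $S''_{xz}$ at a time; Xu and Yan \cite{xuyan} later
proved $L^p$ estimates in that range. In $(2+2)$--dimensions this argument
gives the optimal power of $\lambda$ in all degrees $m\ge4$, but not for
cubics. For a cubic $S$ on $\R^{2+2}$, write
\begin{equation}\label{phi}
\Phi(x,z)=\det S''_{xz}(x,z)=\tfrac12x^tPx+x^tQz+\tfrac12z^tRz,
\end{equation}
with $P$ and $R$ symmetric, and let $\Res$ be the resultant of two binary
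forms. The main theorem of \cite{gpt}, numbered 1.4 there, reads as follows.

\begin{theoremb}[Greenleaf, Pramanik and Tang]
Let $S$ be a homogeneous cubic on $\R^{2+2}$. Suppose that
\begin{enumerate}[\rm(i)]
\item $P$ and $R$ are nonsingular;
\item so are $P'=P-QR^{-1}Q^t$ and $R'=R-Q^tP^{-1}Q$;
\item $\Res[x^tP'x,\,x^tQR^{-1}R'R^{-1}Q^tx]$ and
$\Res[z^tR'z,\,z^tQ^tP^{-1}P'P^{-1}Qz]$ are nonzero;
\item if $P$ and $R$ are both indefinite, $\Res[x^tPx,\,x^tP'x]$ and
$\Res[z^tRz,\,z^tR'z]$ are nonzero.
\end{enumerate}
Then $\|T_\lambda\|\le C\lambda^{-2/3}$ as $\lambda\to\infty$.
\end{theoremb}

The proof in \cite[\S\S5--7]{gpt}, the only one of which we are aware,
analyzes the projections of the level sets of $\Phi$. The operator is
decomposed according to three dyadic parameters and then into cubes, and the
pieces are summed, in a number of cases, with the Cotlar--Stein lemma. Our
aim here is to give a direct argument, which makes no use of the geometry of
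$\{\Phi=0\}$ or of the Cotlar--Stein lemma. It also shows that (ii)--(iv)
can be omitted.

\begin{thm}\label{main}
Let $S$ be a real homogeneous cubic on $\R^{2+2}$ for which the matrices $P$
and $R$ in \eqref{phi} are nonsingular. Then
$\|T_\lambda\|\le C\lambda^{-2/3}$ for all $\lambda>0$.
\end{thm}

\noindent{\em Remarks.}
\begin{enumerate}
\item If $a(0,0)\ne0$ the exponent is sharp, as one sees by taking for $f$
the indicator function of $\{|z|\le c\lambda^{-1/3}\}$.
\item The theorem applies to $x_1z_1^2+x_1^2z_1+x_2z_2^2+x_2^2z_2$, which
was noted in \cite[\S4.2]{gpt} to have the optimal decay rate although it
violates (ii).
\item Nonsingularity of just one of $P$ and $R$ does not suffice. For
$S=x_1z_1^2+x_2z_2^2$ and $a(0,0)\neq0$, the indicator function of
$\{|z|\le c\lambda^{-1/2}\}$ gives $\|T_\lambda\|\gtrsim\lambda^{-1/2}$.
\item The ingredients of the proof are classical. We use the method of
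rotations of Calder\'on and Zygmund \cite{cz}, and the passage by scaling
between local and global operators (see \cite{ps94}, and \cite{kangkim} for
a recent account in one dimension). The use of $TT^*$ to reach a less
degenerate operator is familiar from Greenleaf and Seeger \cite{gs94}.
Lemma \ref{opvdc} is a crude form, proved here, of the operator van der
Corput lemmas in \cite{ps94,ccw,pss}. We apply it by freezing variables, as
in the rank one case of \cite{gpt}. What appears to be new is the
application of the identities \eqref{midpoint} and \eqref{hessian} to the
$TT^*$ kernel.
\end{enumerate}

Apart from Plancherel's theorem and Schur's test, the only estimate we quote
is van der Corput's lemma \cite[Ch.~VIII, \S1.2]{stein}: if $\phi$ is real
and smooth on a bounded interval $J$, with $|\phi^{(n)}|\ge\mu>0$, and if
$\phi'$ is monotone in case $n=1$, then
\begin{equation}\label{vdc}
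\Bigl|\int_Je^{i\phi(t)}\,dt\Bigr|\le C_n\,\mu^{-1/n}.
\end{equation}

\section{Algebraic consequences of the hypothesis}

Monomials in $x$ alone or in $z$ alone affect neither $\Phi$ nor
$\|T_\lambda\|$, so we may write
\[
S(x,z)=z\cdot A(x)+x\cdot B(z),
\]
where $A=(A_1,A_2)$ and $B=(B_1,B_2)$ are pairs of real quadratic forms.
For $u\in\R^2$, let $M(u)=\frac12A'(u)$ be half the Jacobian matrix of $A$,
and let $G(u)$ be the symmetric matrix with $z^tG(u)z=u\cdot B(z)$. Both are
linear in $u$, and $M(u)u=A(u)$. Define binary forms of degrees two and five
by
\[
D(u)=\det G(u),\qquad N(u)=A(u)^t\,\adj G(u)\,A(u),
\]
where $\adj$ denotes the adjugate matrix.

If $B_j=\alpha_jz_1^2+2\beta_jz_1z_2+\gamma_jz_2^2$, then
$\Phi(0,z)=\det B'(z)$ and $D$ are given by
\begin{align*}
\tfrac14\Phi(0,z)&=(\alpha_1\beta_2-\alpha_2\beta_1)z_1^2
+(\alpha_1\gamma_2-\alpha_2\gamma_1)z_1z_2
+(\beta_1\gamma_2-\beta_2\gamma_1)z_2^2,\\
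D(u)&=(\alpha_1\gamma_1-\beta_1^2)u_1^2
+(\alpha_1\gamma_2+\alpha_2\gamma_1-2\beta_1\beta_2)u_1u_2
+(\alpha_2\gamma_2-\beta_2^2)u_2^2.
\end{align*}
Expanding, one finds that these two forms have the same discriminant,
\[
(\alpha_1\gamma_2-\alpha_2\gamma_1)^2
-4(\alpha_1\beta_2-\alpha_2\beta_1)(\beta_1\gamma_2-\beta_2\gamma_1)
=\Res[B_1,B_2].
\]
It is nonzero because $R$ is nonsingular. In the same way, the
nonsingularity of $P$ gives $\Res[A_1,A_2]\ne0$. Hence
\begin{equation}\label{hyp}
\text{$A$ and $B$ vanish only at the origin, and $D$ is nondegenerate.}
\end{equation}
This is all that will be used of the hypothesis.

\begin{lemma}\label{alg}
If $N$ and $\nabla N$ vanish at a unit vector $\omega$, then $G(\omega)$ and
$M(\omega)$ are invertible.
\end{lemma}

\begin{proof}
The statement is invariant under separate rotations of $x$ and $z$. Since
$A(\omega)\ne0$, we may therefore assume that $\omega=e_1$, $A_1(e_1)\ne0$
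and $A_2(e_1)=0$. Put $r(t)=A_2(1,t)/A_1(1,t)$, so that $r(0)=0$. Then
\begin{align*}
\frac{N(1,t)}{A_1(1,t)^2}
&=(\gamma_1+t\gamma_2)-2(\beta_1+t\beta_2)r(t)+(\alpha_1+t\alpha_2)r(t)^2\\
&=\gamma_1+\bigl(\gamma_2-2\beta_1r'(0)\bigr)t+O(t^2).
\end{align*}
Thus $\gamma_1=0$ and $\gamma_2=2\beta_1r'(0)$. But
$(\gamma_1,\gamma_2)=B(e_2)\ne0$, so both $\beta_1$ and $r'(0)$ are nonzero.
The lemma follows, since $\det G(e_1)=-\beta_1^2$ and
$\det M(e_1)=\frac12A_1(e_1)^2r'(0)$.
\end{proof}

\section{Decomposition by directions}

\subsection{Preliminary reductions}
For $g\in C_0^\infty(\R^2)$ set
$U_\lambda g(z)=\int e^{i\lambda S(x,z)}g(x)\,dx$. We will prove that
\begin{equation}\label{global}
\|U_1g\|_2\le C\|g\|_2,
\end{equation}
with $C$ depending only on $S$. Dilating both variables by $\lambda^{1/3}$
then gives $\|U_\lambda g\|_2\le C\lambda^{-2/3}\|g\|_2$. By Fourier
inversion, $a$ is an absolutely convergent superposition of the functions
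$e^{ix\cdot\xi}e^{iz\cdot\zeta}$, whose factors act unitarily on $L^2$. So
\eqref{global} implies, by duality, that
$\|T_\lambda\|\le C\|\widehat a\|_1\lambda^{-2/3}$.

\subsection{The kernel}
Throughout, $u=x-y$ and $v=(x+y)/2$. Since $A$ is quadratic,
\[
S(x,z)-S(y,z)=z^tG(u)z+2z\cdot M(u)v.
\]
For $\epsilon>0$ we therefore have
\[
\int e^{-\epsilon|z|^2}|U_1g(z)|^2\,dz
=\iint K_\epsilon(x,y)\,g(x)\overline{g(y)}\,dx\,dy,
\]
where
$K_\epsilon(x,y)=\int e^{i(z^tG(u)z+2z\cdot M(u)v)-\epsilon|z|^2}\,dz$.
Diagonalize $G(u)$ by a rotation and use
\[
\int_\R e^{i(\nu t^2+2wt)-\epsilon t^2}\,dt
=\Bigl(\frac{\pi}{\epsilon-i\nu}\Bigr)^{1/2}e^{-w^2/(\epsilon-i\nu)},
\qquad \nu,w\in\R.
\]
This shows that, when $D(u)\ne0$, we have
$|K_\epsilon|\le\pi|D(u)|^{-1/2}$, and that as $\epsilon\to0$ the kernel
$K_\epsilon$ tends to
\begin{equation}\label{kernel}
K(x,y)=\pi\,\sigma(u)\,|D(u)|^{-1/2}e^{-i\Psi(x,y)}.
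\end{equation}
Here $\sigma(u)=e^{i\pi\sgn G(u)/4}$, with $\sgn$ the signature, and
\[
\Psi(x,y)=v^tH(u)v,\qquad H(u)=M(u)^tG(u)^{-1}M(u).
\]
Note that
\begin{equation}\label{H}
H(tu)=tH(u)\quad(t\in\R\setminus0),\qquad u^tH(u)u=N(u)/D(u).
\end{equation}
By \eqref{hyp}, $D$ has only simple zeros on the unit circle, so
$|D|^{-1/2}$ is locally integrable on $\R^2$. Monotone and dominated
convergence now give
\begin{equation}\label{ttstar}
\|U_1g\|_2^2=\iint K(x,y)\,g(x)\overline{g(y)}\,dx\,dy,
\end{equation}
and the integral converges absolutely.

\subsection{Statement of the main estimates}
Write $\omega=\omega(\theta)=(\cos\theta,\sin\theta)$. For an interval
$I\subset[0,\pi)$, let $\Lambda_I(g)$ be the part of the integral
\eqref{ttstar} in which $u=t\omega(\theta)$ with $\theta\in I$ and
$t\in\R$.

\begin{proposition}\label{mainprop}
For every $I$ we have, with an absolute constant $C$,
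\begin{equation}\label{est1}
|\Lambda_I(g)|\le C\,\|g\|_2^2
\int_I|D(\omega)|^{-1/6}|N(\omega)|^{-1/3}\,d\theta.
\end{equation}
If $G(\omega)$ and $M(\omega)$ are invertible for all $\theta$ in the
closure of $I$, then
\begin{equation}\label{est2}
|\Lambda_I(g)|\le C_{S,I}\,\|g\|_2^2.
\end{equation}
\end{proposition}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Fix $\theta_0\in[0,\pi]$. If $N(\omega(\theta))$ vanishes to at most first
order at $\theta_0$, then the integrand in \eqref{est1} is
$O(|\theta-\theta_0|^{-1/2})$ nearby, and so is integrable there. Otherwise,
by homogeneity, $N$ and $\nabla N$ vanish at $\omega(\theta_0)$, and Lemma
\ref{alg} shows that $G(\omega)$ and $M(\omega)$ are invertible for $\theta$
near $\theta_0$. By compactness, $[0,\pi)$ is a finite disjoint union of
intervals $I$, on each of which \eqref{est1} or \eqref{est2} gives
$|\Lambda_I(g)|\lesssim\|g\|_2^2$. Adding these bounds proves
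\eqref{global}.
\end{proof}

\noindent{\em Remark.} The integral in \eqref{est1} is finite on all of
$[0,\pi)$ unless the quintic $N$ has a real linear factor of multiplicity at
least three. Thus \eqref{est2} is needed only for exceptional phases. These
do occur: $B=(z_1^2,z_2^2)$ and
$A=(5x_1^2-10x_1x_2+x_2^2,\ x_1^2-10x_1x_2+5x_2^2)$ give $N=(u_1+u_2)^5$.

\section{Proof of Proposition \ref{mainprop}}

\subsection{Proof of (\ref{est1})}
We may assume that the right-hand side is finite, so that
$\kappa=N(\omega)/D(\omega)$ is finite and nonzero for almost every
$\theta\in I$. Parametrize $(x,y)$ by the line through the two points and
their positions on it:
\[
x=p\omega^\perp+s\omega,\qquad y=p\omega^\perp+s'\omega,\qquad
dx\,dy=|s-s'|\,ds\,ds'\,dp\,d\theta.
\]
Since $|D(u)|^{-1/2}=|s-s'|^{-1}|D(\omega)|^{-1/2}$, the Jacobian cancels
the radial singularity of $K$.

Fix $\theta$ and $p$. By \eqref{H}, the polynomial
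$h(s)=(p\omega^\perp+s\omega)^tH(\omega)(p\omega^\perp+s\omega)$ is
quadratic with leading coefficient $\kappa$. If $\phi$ is a primitive of
$h$, then
\begin{equation}\label{midpoint}
\Psi(x,y)=(s-s')\,h\Bigl(\frac{s+s'}2\Bigr)
=\phi(s)-\phi(s')-\frac{\kappa}{12}(s-s')^3.
\end{equation}
The first equality is \eqref{H} again, and the second is the midpoint rule
with its exact error term. Let $L$ be the diameter of the support of $g$,
and put
\[
F(s)=e^{-i\phi(s)}g(p\omega^\perp+s\omega),\qquad
b(t)=\sigma(t\omega)\,e^{i\kappa t^3/12}\,\mathbf 1_{[-L,L]}(t).
\]
Then
\[
\Lambda_I(g)=\pi\int_I|D(\omega)|^{-1/2}\int_\R
\Bigl[\iint b(s-s')F(s)\overline{F(s')}\,ds\,ds'\Bigr]dp\,d\theta.
\]
The unimodular factor $\sigma(t\omega)$ depends only on the sign of $t$.
Applying \eqref{vdc} with $n=3$ on $[-L,0]$ and on $[0,L]$, we get
$\|\widehat b\|_\infty\le C|\kappa|^{-1/3}$, independently of $L$. By
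Plancherel's theorem, the expression in brackets has modulus at most
$C|\kappa|^{-1/3}\|F\|_2^2$. Finally $\int\|F\|_2^2\,dp=\|g\|_2^2$ and
$|D|^{-1/2}|\kappa|^{-1/3}=|D|^{-1/6}|N|^{-1/3}$, which gives
\eqref{est1}. \qed

\subsection{An operator van der Corput lemma}
The derivatives of $\Psi$ grow with $v$, so for \eqref{est2} we need an
estimate that does not require upper bounds on the phase.

\begin{defn}
A subset of $\R^n$ has {\em complexity} at most $d$ if it is a Boolean
combination of at most $d$ sets $\{q>0\}$, each $q$ being a real polynomial
of degree at most $d$.
\end{defn}

Freezing some of the variables does not increase complexity, and a subset of
$\R$ of complexity at most $d$ is a union of $O_d(1)$ intervals. (We count
points as intervals.)

\begin{lemma}\label{opvdc}
Let $E\subset\R^2$ have complexity at most $d$ and lie in a product of two
intervals of length $\rho$. Let $\psi(s,t)$ be a quotient of real
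polynomials of degree at most $d$, the denominator having no zero in $E$.
If $|\psi''_{st}|\ge\mu>0$ on $E$, then the operator $W$ on $L^2(\R)$ with
kernel $\mathbf 1_Ee^{i\psi}$ satisfies
\[
\|W\|^2\le C_d\,\mu^{-1}\log(2+\mu\rho^2).
\]
\end{lemma}

\begin{proof}
Split $E$ into $O_d(1)$ pieces, of complexity $O_d(1)$, by prescribing the
sign ($+$, $0$ or $-$) of each defining polynomial $q$ and of all its
derivatives in $s$. Each piece meets every line $t=\text{const}$ in an
interval, possibly empty. This is Thom's lemma, and it follows by descending
induction on $j$: on an interval where $\partial_s^{j+1}q$ has a fixed sign,
$\partial_s^jq$ is monotone, so prescribing its sign selects a subinterval.
We may thus assume that the horizontal sections of $E$ are intervals.

The kernel of $WW^*$ is
\[
\int_Je^{i(\psi(s,t)-\psi(s',t))}\,dt,\qquad
J=\{t:(s,t)\in E,\ (s',t)\in E\}.
\]
For $t\in J$ the segment from $(s,t)$ to $(s',t)$ lies in $E$, and hence
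\[
|\psi'_t(s,t)-\psi'_t(s',t)|\ge\mu|s-s'|.
\]
The difference on the left is a rational function of $t$ of degree $O_d(1)$,
so $J$ is a disjoint union of $O_d(1)$ intervals on which it is monotone. By
\eqref{vdc} with $n=1$, the kernel is at most
$C_d\min\{\rho,(\mu|s-s'|)^{-1}\}$ in modulus. It vanishes for
$|s-s'|>\rho$, and Schur's test finishes the proof.
\end{proof}

\subsection{Proof of (\ref{est2})}
The region of integration for $u$ consists of two opposite sectors, which we
treat separately. Let $\Gamma$ be one of them. By hypothesis and
homogeneity, $\sigma$ is constant on $\Gamma$, and
\[
|D(u)|\gtrsim|u|^2,\qquad |H(u)u|\gtrsim|u|^2\qquad(u\in\Gamma).
\]
Let $X=\Psi''_{xy}$. Since $\partial_x=\partial_u+\frac12\partial_v$ and
$\partial_y=-\partial_u+\frac12\partial_v$,
\[
X+X^t=\tfrac12\Psi''_{vv}-2\Psi''_{uu}=H(u)-2\Psi''_{uu}.
\]
As $\Psi$ is homogeneous of degree one in $u$, Euler's identity gives
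$\Psi''_{uu}u=0$. Therefore
\begin{equation}\label{hessian}
(X+X^t)u=H(u)u.
\end{equation}
The right-hand side does not involve $v$, and we conclude that
\begin{equation}\label{rankone}
\max_{i,j}|\Psi''_{x_iy_j}|\ge c|u|\qquad
\text{for all }u\in\Gamma\text{ and }v\in\R^2.
\end{equation}

The part of the integral where $|u|<1$ is $O(\|g\|_2^2)$ by Schur's test.
Now let $\rho=2^k$, $k\ge0$, and consider the part where
$\rho\le|u|<2\rho$. There
\begin{equation}\label{layer}
|D(u)|^{-1/2}=\int_0^{C/\rho}\mathbf 1_{\{\tau^2|D(u)|<1\}}\,d\tau.
\end{equation}
Tile $\R^2$ by axis-parallel squares of side $\rho$. Given two squares
$\bQ,\bQ'$ and a value of $\tau$, use \eqref{rankone} to partition
\[
\bigl\{(x,y)\in\bQ\times\bQ':\ u\in\Gamma,\ \rho\le|u|<2\rho,\
\tau^2|D(u)|<1\bigr\}
\]
into four sets $E_{ij}$, according to the first pair $(i,j)$ for which
$|\Psi''_{x_iy_j}|\ge c\rho$. The phase $\Psi$ is a polynomial of degree at
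most five divided by $D(x-y)$, so the complexity of $E_{ij}$ is bounded by
an absolute constant. Freeze the two variables other than $x_i$ and $y_j$,
and apply Lemma \ref{opvdc} to $-\Psi$ with $\mu=c\rho$. Each frozen
variable ranges over an interval of length $\rho$, so the Cauchy--Schwarz
inequality in these variables yields
\[
\Bigl|\iint_{E_{ij}}e^{-i\Psi(x,y)}g(x)\overline{g(y)}\,dx\,dy\Bigr|
\lesssim\rho\cdot\Bigl(\frac{k+1}{\rho}\Bigr)^{1/2}
\|g\|_{L^2(\bQ)}\|g\|_{L^2(\bQ')}.
\]
Integration in $\tau$, as in \eqref{layer}, contributes a factor $C/\rho$.
Since $|u|<2\rho$, each square is paired with at most $25$ others, and so
the $k$th dyadic part is $O\bigl((k+1)^{1/2}2^{-k/2}\|g\|_2^2\bigr)$.
Summing over $k\ge0$ gives \eqref{est2}. \qed

\end{document}
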